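\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}

\title[Minimizers on a log Fano cone singularity]{A short proof of the existence of a minimizer on a log Fano cone singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

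\begin{abstract}
We give a short proof of Kim's theorem that the local $\delta$-invariant $\delta(X,\Delta;\nu_0)$ of a log Fano cone singularity over an uncountable algebraically closed field is computed by a torus-invariant quasi-monomial valuation. We take a generic limit of homogeneous bases and compare lengths directly. The reference valuation $\nu_0$ need not be torus-invariant.
\end{abstract}

\maketitle

\section{Introduction}

We work over an uncountable algebraically closed field $k$ of characteristic $0$.

\smallskip

Many invariants in K-stability are infima over valuations, and one wants to know that they are attained. This was shown for log canonical thresholds of graded sequences by Jonsson and Musta\c{t}\u{a} \cite{JM12}, for the normalized volume by Blum \cite{Blu18}, and for the global $\alpha$- and $\delta$-invariants by Blum and Jonsson \cite{BJ20}. Xu \cite{Xu20} showed that the first of these infima is attained by a quasi-monomial valuation.

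\smallskip

On a log Fano cone singularity $x\in(X,\Delta;\T)$, the local $S$-invariant of Xu and Zhuang \cite{XZ21} leads to the infimum
$$\delta(X,\Delta;\nu_0):=\inf_{\nu\in\Val^{\T,*}_{X,\ni x}}\frac{A_{X,\Delta}(\nu)}{S(\nu_0;\nu)}$$
studied in \cite{Kim26}; the notation is recalled in Section \ref{sec:prelim}. We prove the following.

\begin{theorem}\label{thm:main}
Let $x\in(X,\Delta;\T)$ be a log Fano cone singularity over $k$, and let $\nu_0$ be a valuation centered at $x$ with $A_{X,\Delta}(\nu_0)<\infty$.

\smallskip

Then the infimum $\delta(X,\Delta;\nu_0)$ is attained by a $\T$-invariant quasi-monomial valuation.
\end{theorem}

For $\T$-invariant $\nu_0$ this is Kim's theorem \cite[Theorem 1.1]{Kim26}. The case where $\nu_0$ comes from a Reeb vector is due to Huang \cite[Theorem 5.0.4]{Hua22}.

\smallskip

We keep the general plan of \cite{Blu18,BJ20,Kim26}: take a generic limit along a minimizing sequence $\nu_i$, and choose a valuation $w$ computing the log canonical threshold of the limit. The proof becomes short because of two changes.

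First, Kim takes the limit of the ideals $\fa_p(\nu_i)+\fa_N(\nu_0)$, whereas we take the limit of homogeneous \emph{bases} adapted to the $\nu_i$. We do this coefficient by coefficient, as de Fernex--Musta\c{t}\u{a} \cite{dFM09} and Koll\'ar \cite{Kol08} did for power series. Any sequence of functions with assigned weights generates a graded sequence of ideals, so the limit has no compatibility conditions to satisfy. Hence we need no Grassmannians, no completion, and no descent of $X$ or of the valuations to a subfield. Our ideals lie inside $\fa_p(\nu_i)$, so their thresholds are bounded at once, without the inequality for the threshold of a sum of ideals.

Second, we compare the integrands of $S(\nu_0;\nu_i)$ and $S(\nu_0;w)$ directly, by the chain of inclusions \eqref{eq:chain}. This replaces the approximating invariants $\overline S_m$, their uniform Fujita approximation, and the accompanying volume estimates \cite[Lemma 2.2, Theorem 3.2, Lemma 3.3]{Kim26}. The links of the chain have counterparts in \cite[Section 3]{Kim26}, and the idea of applying semicontinuity of rank to these lengths is Kim's.

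Apart from basic facts on valuations and log resolutions, we use two published results, both also used in \cite{Kim26}: Takagi's subadditivity formula and Xu's theorem. No result of \cite{Kim26} is assumed.

\smallskip

Section \ref{sec:prelim} fixes notation and states these tools. Section \ref{sec:proof} contains the proof, and Section \ref{sec:q} records a question it leaves open.

\section{Preliminaries}\label{sec:prelim}

Throughout, $(X=\Spec R,\Delta)$ is an affine klt pair of dimension $n$, with $\Delta$ an effective $\mathbb{Q}$-divisor, and $x\in X$ is a closed point. We abbreviate $A_{X,\Delta}$ to $A$.

\subsection{Valuations}
Let $\Val_X$ be the set of real valuations of $K(X)$ that are trivial on $k$ and nonnegative on $R$, with the topology of pointwise convergence. We include the trivial valuation and count it as quasi-monomial. Put $\fa_\lambda(\nu):=\{f\in R\mid\nu(f)\ge\lambda\}$. The log discrepancy is
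\begin{equation}\label{eq:A}
A(\nu)=\sup_{(Y,E)}\sum_l\nu(E_l)A(E_l).
\end{equation}
Here $Y\to X$ is a log resolution, and $E=\sum E_l$ is a reduced simple normal crossing divisor containing the exceptional divisors and the strict transform of $\Delta$. The function $A$ is homogeneous, lower semicontinuous, and positive on nontrivial valuations (see \cite[Sections 4 and 5]{JM12} and \cite[Theorem 3.1]{BdFFU15}).

\smallskip

Let $D(\nu)$ be the sum of the rational rank of $\nu$ and the transcendence degree of its residue field over $k$. For $k\subseteq L\subseteq K(X)$, Abhyankar's inequality states that
\begin{equation}\label{eq:abh}
D(\nu)\le D(\nu|_L)+\operatorname{trdeg}(K(X)/L).
\end{equation}
In particular $D(\nu)\le n$. Equality $D(\nu)=n$ holds if and only if $\nu$ is quasi-monomial (see \cite[Proposition 2.8]{ELS03} and \cite[Section 2.1.1]{Xu20}).

\subsection{Multiplier ideal sheaf}\label{ss:mult}
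Let $\fa\subseteq R$ be a nonzero ideal and $\lambda>0$. Choose $(Y,E)$ as above so that $\fa\mathcal{O}_Y$ defines a divisor supported on $E$. The multiplier ideal of $(X,\Delta,\fa^\lambda)$ is
$$\cJ(\fa^\lambda):=\{f\in R\mid\ord_{E_l}(f)>\lambda\ord_{E_l}(\fa)-A(E_l)\text{ for all }l\}.$$
Since the pair is klt, $\fa\subseteq\cJ(\fa)$. Multiplying the defining inequalities by $\nu(E_l)$, summing, and using \eqref{eq:A}, we get
\begin{equation}\label{eq:J}
\nu(\cJ(\fa^\lambda))\ge\lambda\,\nu(\fa)-A(\nu)\qquad(\nu\in\Val_X).
\end{equation}

\begin{theorem}[Takagi {\cite{Tak13}}]\label{thm:tak}
There is a nonzero $h\in R$ such that $h\,\cJ(\fa^{s+t})\subseteq\cJ(\fa^s)\cJ(\fa^t)$ for all nonzero ideals $\fa$ and all $s,t>0$.
\end{theorem}

By the main theorem of \cite{Tak13}, any nonzero $h\in\mathrm{Jac}_X\cdot\mathcal{O}_X(-a\Delta)$ will do, where $a$ is a positive integer with $a(K_X+\Delta)$ Cartier. We fix such an $h$.

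\smallskip

The log canonical threshold of $\fa$ is
$$\lct(\fa)=\min_l\frac{A(E_l)}{\ord_{E_l}(\fa)}=\inf_{\nu(\fa)>0}\frac{A(\nu)}{\nu(\fa)}\in(0,\infty],$$
and we set $\lct(0):=0$. Call a function on a variety \emph{constructible} if it takes finitely many values, each on a constructible set. If $f_1,\dots,f_s$ range over finite-dimensional subspaces of $R$, then the threshold of the ideal $(f_1,\dots,f_s)$ is a constructible function of $f_1,\dots,f_s$ (cf. \cite[Section 9.5.D]{Laz04}). Indeed, over a smooth irreducible locally closed set of parameters, a log resolution of the family restricts on general fibers to log resolutions with the same coefficients. One concludes by noetherian induction.

\subsection{Local $S$-invariant}\label{ss:S}
Fix $\nu_0$ centered at $x$ with $A(\nu_0)<\infty$, and write $\fb_r:=\fa_r(\nu_0)$. For an ideal $I\subseteq R$ and a real number $r>0$, put
$$\ell_r(I):=\dim_k\,(I+\fb_r)/\fb_r=\dim_k\,I/(I\cap\fb_r).$$
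This is finite and nondecreasing in both $I$ and $r$. As $\nu_0$ is a valuation, multiplication by $g$ gives
\begin{equation}\label{eq:shift}
\ell_r(I)=\ell_{r+\nu_0(g)}(gI)\qquad(0\ne g\in R).
\end{equation}
The volume $\vol(\nu_0)=\limsup_{r\to\infty}n!\,\ell_r(R)/r^n$ is finite and positive (cf. \cite{Li18,XZ21}). Following \cite[Definition 2.1]{Kim26}, where $V_\nu(t)$ is written $\vol(\nu_0;\nu/t)$, we set
$$V_\nu(t):=\limsup_{r\to\infty}\frac{\ell_r(\fa_{tr}(\nu))}{r^n/n!},\qquad
S(\nu_0;\nu):=\frac{n+1}{n}\frac{A(\nu_0)}{\vol(\nu_0)}\int_0^\infty V_\nu(t)\,dt.$$
The function $V_\nu$ is nonincreasing and at most $\vol(\nu_0)$, and $S(\nu_0;\lambda\nu)=\lambda S(\nu_0;\nu)$ for $\lambda>0$.

The trivial valuation has $S=0$, and every other valuation has $S>0$. Indeed, take $g\ne0$ with $\nu(g)>0$ and put $q:=\lceil tr/\nu(g)\rceil$. For small $t>0$ and large $r$, \eqref{eq:shift} gives $\ell_r(\fa_{tr}(\nu))\ge\ell_r(g^qR)\ge\ell_{r/2}(R)$.

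\subsection{Log Fano cone singularities}
From now on $x\in(X,\Delta;\T)$ is a \emph{log Fano cone singularity}: a nontrivial torus $\T$ acts effectively on $(X,\Delta)$, and $x$ is a fixed point lying in every orbit closure. (The klt locus is open and invariant, so being klt at $x$ is the same as being klt everywhere.) In the weight decomposition $R=\bigoplus_\alpha R_\alpha$, each $R_\alpha$ is finite-dimensional, $R_0=k$, and $\fm_x=\bigoplus_{\alpha\ne0}R_\alpha$.

Since $R$ is generated by finitely many homogeneous elements of $\fm_x$, each power of $\fm_x$ contains all but finitely many $R_\alpha$. Hence
\begin{equation}\label{eq:tail}
\text{each $\fb_r$ contains all but finitely many $R_\alpha$.}
\end{equation}

A valuation $\nu\in\Val_X$ is \emph{$\T$-invariant} if $\nu(\sum f_\alpha)=\min\nu(f_\alpha)$ for $f_\alpha\in R_\alpha$. The prime ideal $\{\nu>0\}$ is then homogeneous, hence contained in $\fm_x$. Thus the closure of the center of $\nu$ automatically contains $x$.

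We write $\Val^{\T,*}_{X,\ni x}$ for the set of nontrivial $\T$-invariant valuations with $A<\infty$; valuations with $A=\infty$ do not contribute to $\delta$. This set is nonempty, as it contains the weight valuation of any Reeb vector.

\subsection{$\T$-equivariant quasi-monomiality theorem}

\begin{theorem}[Xu {\cite[Theorem 1.1]{Xu20}}]\label{thm:xu}
Let $\fc_\bullet$ be a graded sequence of nonzero ideals on a klt pair, with $\lambda:=\limsup_p\,p\lct(\fc_p)<\infty$. Then there is a quasi-monomial valuation $u$ with $\inf_pu(\fc_p)/p=1$ and $A(u)=\lambda$.
\end{theorem}

We need an invariant form of this. The valuation $w$ below is the one in \cite[Lemma 2.7]{Kim26}, but we bound its log discrepancy by semicontinuity.

\begin{lemma}\label{lem:qm}
Let $\fc_1\supseteq\fc_2\supseteq\cdots$ be a graded sequence of homogeneous ideals with $\lct(\fc_p)\le1/p$ for all $p$. Then there is a $\T$-invariant quasi-monomial $w\in\Val_X$ with $A(w)\le1$ and $\fc_p\subseteq\fa_p(w)$ for all $p$.
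\end{lemma}

\begin{proof}
If $\fc_1=0$, take the trivial valuation. Otherwise all $\fc_p$ are nonzero. Take $u$ from Theorem \ref{thm:xu}, and for $f=\sum f_\alpha$ put $w(f):=\min u(f_\alpha)$. As $\fc_p$ is homogeneous, $w\ge p$ on $\fc_p$.

For $f\ne0$, the orbit $\T f$ has the same linear span as the components $f_\alpha$, and the condition $u>w(f)$ defines a proper subspace of this span. Hence $u(\tau f)=w(f)$ for general $\tau\in\T(k)$. So on any finite subset of $R$, the function $w$ agrees with some translate $u\circ\tau$. It follows that $w$ is a valuation and lies in the closure of the set of translates. These all have log discrepancy $A(u)\le1$, so $A(w)\le1$.

Let $L\subseteq K(X)$ be the field of quotients of homogeneous elements of equal weight. Choose quotients $\chi_1,\dots,\chi_\rho$ of homogeneous elements whose weights form a basis of the lattice generated by the weights of $R$. Then $K(X)=L(\chi_1,\dots,\chi_\rho)$, and clearing denominators gives
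$$w\Big(\sum_a g_a\chi^a\Big)=\min_a\big(u(g_a)+u(\chi^a)\big)\qquad(g_a\in L).$$
Thus $w$ is obtained from $u|_L$ by $\rho$ successive Gauss extensions. Each raises either the rational rank or the residual transcendence degree by one. By \eqref{eq:abh}, $D(w)=D(u|_L)+\rho\ge D(u)=n$, so $w$ is quasi-monomial.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

Let $\cV$ be the set of $\T$-invariant $\nu\in\Val_X$ with $A(\nu)=1$, and put $c:=\nu_0(h)$.

\subsection{Uniform approximation of valuative ideals}
Part (1) below is the approximation of Ein, Lazarsfeld and Smith \cite{ELS03}, in the singular form used in \cite{Blu18,Kim26}. The idea of deducing an Izumi-type bound such as (3) from it is also in \cite{ELS03}.

\begin{lemma}\label{lem:unif}
The following hold for all $\nu\in\cV$.
\begin{itemize}
\item[(1)] $h^q\fa_{q(m+1)}(\nu)\subseteq\fa_m(\nu)^q$ for all integers $m,q\ge1$.
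\item[(2)] On each $R_\alpha\setminus\{0\}$, the values of $\nu$ are bounded independently of $\nu$.
\item[(3)] $V_\nu(t)=0$ for $t>C$, where $C$ is independent of $\nu$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $\fa:=\fa_{q(m+1)}(\nu)$. By Theorem \ref{thm:tak} and \eqref{eq:J},
$$h^q\fa\subseteq h^{q-1}\cJ(\fa)\subseteq\cJ(\fa^{1/q})^q\subseteq\fa_m(\nu)^q.$$

(2) We have $\nu(f)\le1/\lct(f)$. On $R_\alpha\setminus\{0\}$ the threshold takes finitely many values, all positive.

(3) The ideals $\fa_m(\nu)$ are homogeneous. So by (2) and \eqref{eq:tail}, there is an $m$ with $\fa_m(\nu)\subseteq\fb_{c+1}$ for all $\nu\in\cV$. By (1), $h^q\fa_{q(m+1)}(\nu)\subseteq\fb_{q(c+1)}$, that is, $\fa_{q(m+1)}(\nu)\subseteq\fb_q$. Taking $q=\lceil r\rceil$, we get $\fa_{tr}(\nu)\subseteq\fb_r$ for $t>m+1$ and $r\gg0$.
\end{proof}

\subsection{Generic limit argument and proof of the main theorem}
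The next lemma is a form of the construction in \cite{dFM09,Kol08}. Let $W_1,W_2,\dots$ be finite-dimensional $k$-vector spaces and $W:=\prod_jW_j$. We give $W_1\times\dots\times W_d$ its Zariski topology as an affine space, and view functions on it as functions on $W$.

\begin{lemma}\label{lem:limit}
For each $d$, let $\Phi_d$ be a countable set of constructible functions $W_1\times\dots\times W_d\to[0,\infty]$. Then every sequence in $W$ has a subsequence $(e_i)$ for which there is a point $e_\infty\in W$ with the following properties.
\begin{itemize}
\item[(1)] For each $d$ and each $\varphi\in\Phi_d$, we have $\varphi(e_i)=\varphi(e_\infty)$ for $i\gg0$.
\item[(2)] For each $d$ there is an $i_d$ such that $\varphi(e_i)\le\varphi(e_\infty)$ for all $i\ge i_d$ and all lower semicontinuous $\varphi\in\Phi_d$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix coordinates on each $W_j$. Describe each of the countably many sets $\{\varphi\le a\}\subseteq W_1\times\dots\times W_d$ by finitely many polynomial equations and inequations, using only equations if the set is closed. The coefficients lie in a countable field $k_0\subseteq k$. Let $B_d$ be the polynomial ring over $k_0$ in the coordinates of $W_1,\dots,W_d$, and let $B:=\bigcup_dB_d$.

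As $B$ is countable, we may pass to a diagonal subsequence along which each $P\in B$ is either eventually zero or eventually nonzero. The polynomials of the first kind form a prime ideal $\fp$. The countable field $\operatorname{Frac}(B/\fp)$ embeds in $k$ over $k_0$, since $k$ is uncountable and algebraically closed. The images of the coordinates define a point $e_\infty\in W$, at which $P\in B$ vanishes if and only if $P\in\fp$. This gives (1).

The ideal $\fp\cap B_d$ is finitely generated, so there is an $i_d$ such that all its elements vanish at $e_i$ for $i\ge i_d$. If $\varphi\in\Phi_d$ is lower semicontinuous, then $\{\varphi\le\varphi(e_\infty)\}$ is closed and its equations lie in $\fp\cap B_d$. This gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\sigma:=\sup_{\nu\in\cV}S(\nu_0;\nu)$. By Section \ref{ss:S} and Lemma \ref{lem:unif}(3), $0<\sigma<\infty$. By homogeneity, $\delta(X,\Delta;\nu_0)=1/\sigma$. Choose $\nu_1,\nu_2,\ldots\in\cV$ with $S(\nu_0;\nu_i)\to\sigma$.

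\smallskip

\noindent\textbf{Step 1.} We record each $\nu_i$ by a basis. List the weight spaces as $W_1,W_2,\dots$, with each $R_\alpha$ repeated $\dim R_\alpha$ times. In each $R_\alpha$, choose a basis compatible with the flag formed by the subspaces $\fa_\lambda(\nu_i)\cap R_\alpha$. Together these bases form a point $e_i=(e_{i,j})_j\in W$. Since $\nu_i$ is $\T$-invariant, $\fa_\lambda(\nu_i)$ is spanned by the $e_{i,j}$ it contains. By Lemma \ref{lem:unif}(2), after passing to a diagonal subsequence there are integers $b_j\ge0$ with
$$\lfloor\nu_i(e_{i,j})\rfloor=b_j\qquad\text{for all }i\ge j.$$
This property survives passing to further subsequences.

For $z\in W$ and integers $p,d\ge1$, define the homogeneous ideal
$$I_{p,d}(z):=\big(z_1^{a_1}\cdots z_d^{a_d}\ \big|\ a_1b_1+\dots+a_db_d\ge p\big)\subseteq R.$$
The finitely many such monomials with all $a_j\le p$ already generate it. By construction, $I_{p,d}(z)I_{p',d}(z)\subseteq I_{p+p',d}(z)$, and
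\begin{equation}\label{eq:sandwich}
I_{p,d}(e_i)\subseteq\fa_p(\nu_i)\subseteq I_{p,d}(e_i)+\sum_{j>d}W_j\qquad\text{for }i\ge d.
\end{equation}

\smallskip

\noindent\textbf{Step 2.} We construct the valuation. Let $\Phi_d$ consist of the functions
$$z\mapsto\lct(I_{p,d}(z))\quad\text{and}\quad z\mapsto\ell_r(I_{p,d}(z))\qquad(p\ge1,\ r>0).$$
Those of the first kind are constructible by Section \ref{ss:mult}. If $\mu_1,\dots,\mu_s$ are the generating monomials, then $\ell_r(I_{p,d}(z))$ is the rank of the $k$-linear map
$$(R/\fb_r)^{\oplus s}\to R/\fb_r,\qquad(g_l)\mapsto\sum g_l\,\mu_l(z).$$
Its matrix is polynomial in $z_1,\dots,z_d$, so the rank is constructible and lower semicontinuous. The set $\Phi_d$ is countable, because the nested ideals $\fb_r$ are determined by their finite codimensions.

Pass to the subsequence given by Lemma \ref{lem:limit}, and put $\fc_p:=\bigcup_dI_{p,d}(e_\infty)$. This is a decreasing graded sequence of homogeneous ideals. As $R$ is noetherian, $\fc_p=I_{p,d}(e_\infty)$ for some $d$ depending on $p$. By Lemma \ref{lem:limit}(1) and \eqref{eq:sandwich}, for $i\gg0$ we have
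$$\lct(\fc_p)=\lct(I_{p,d}(e_i))\le\frac{A(\nu_i)}{p}=\frac1p.$$
Lemma \ref{lem:qm} now gives a $\T$-invariant quasi-monomial valuation $w$ with
\begin{equation}\label{eq:w}
A(w)\le1\qquad\text{and}\qquad I_{p,d}(e_\infty)\subseteq\fa_p(w)\quad\text{for all }p,d.
\end{equation}

\smallskip

\noindent\textbf{Step 3.} Fix $t>0$ and $\theta>1$. We claim that
\begin{equation}\label{eq:key}
V_{\nu_i}(t)\le\theta^n\,V_w(t/\theta^2)\qquad\text{for }i\gg0.
\end{equation}
Choose a large integer $m$, and then $N>0$, such that
$$\frac{tc}{m+1}\le\theta-1\qquad\text{and}\qquad N\Big(\frac{t}{m+1}-\frac{t}{\theta m}\Big)>\theta.$$
By \eqref{eq:tail}, there is a $d$ with $W_j\subseteq\fb_N$ for all $j>d$. Fix $i\ge\max\{d,i_d\}$. For real $r\gg0$, put
$$q:=\Big\lfloor\frac{tr}{m+1}\Big\rfloor,\qquad p:=\Big\lceil\frac{tr}{\theta m}\Big\rceil.$$
Our choices give $r+qc\le\theta r$ and $N(q-p)\ge\theta r$. By Lemma \ref{lem:unif}(1) and \eqref{eq:sandwich},
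\begin{equation}\label{eq:chain}
h^q\fa_{tr}(\nu_i)\subseteq\fa_m(\nu_i)^q\subseteq\big(I_{m,d}(e_i)+\fb_N\big)^q\subseteq I_{mp,d}(e_i)+\fb_{\theta r}.
\end{equation}
For the last inclusion, note that each term of the expanded power has at least $p$ factors $I_{m,d}(e_i)$ or at least $q-p$ factors $\fb_N$. Therefore
\begin{align*}
\ell_r(\fa_{tr}(\nu_i))
&\le\ell_{\theta r}\big(h^q\fa_{tr}(\nu_i)\big)&&\text{by \eqref{eq:shift}, as $r+qc\le\theta r$,}\\
&\le\ell_{\theta r}\big(I_{mp,d}(e_i)\big)&&\text{by \eqref{eq:chain},}\\
&\le\ell_{\theta r}\big(I_{mp,d}(e_\infty)\big)&&\text{by Lemma \ref{lem:limit}(2),}\\
&\le\ell_{\theta r}\big(\fa_{tr/\theta}(w)\big)&&\text{by \eqref{eq:w}, as $mp\ge tr/\theta$.}
\end{align*}
Neither $d$ nor $i_d$ depends on $r$. So we may divide by $r^n/n!$ and take the upper limit as $r\to\infty$ with $i$ fixed. This proves \eqref{eq:key}.

\smallskip

\noindent\textbf{Step 4.} We integrate. The functions $V_{\nu_i}$ are bounded by $\vol(\nu_0)$ and vanish on $(C,\infty)$ by Lemma \ref{lem:unif}(3). The reverse Fatou lemma and \eqref{eq:key} give
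$$\limsup_{i\to\infty}\int_0^\infty V_{\nu_i}(t)\,dt\le\theta^n\int_0^\infty V_w(t/\theta^2)\,dt=\theta^{n+2}\int_0^\infty V_w(t)\,dt.$$
Letting $\theta\to1$, we obtain $S(\nu_0;w)\ge\sigma>0$. In particular $w$ is nontrivial, so $w\in\Val^{\T,*}_{X,\ni x}$. Finally,
$$\frac{A(w)}{S(\nu_0;w)}\le\frac1\sigma=\delta(X,\Delta;\nu_0),$$
so $w$ attains the infimum.
\end{proof}

\section{Questions}\label{sec:q}

The cone structure keeps each basis vector in a fixed finite-dimensional subspace of $R$, so that its limit lies in $R$. Without this structure a minimizer need not exist \cite[Example 4.2]{Kim26}. The uncountability of $k$ enters only through the field embedding in Lemma \ref{lem:limit}. Our argument does not settle the following question, which is discussed in \cite[Remark 3.7]{Kim26}.

\begin{question}
Does Theorem \ref{thm:main} hold over a countable algebraically closed field of characteristic $0$?
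\end{question}

\end{document}
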